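\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\etal}{\emph{et al.}}

\title{Optimal local routing on Delaunay triangulations defined by\\ empty squares and rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic local routing algorithm for the Delaunay triangulation whose empty region is a square (the $L_1$- or $L_\infty$-Delaunay triangulation). Its paths are at most $3$ times as long as the Euclidean distance between their endpoints, and we prove that no deterministic local algorithm has a smaller routing ratio. The optimal ratio was previously known only to lie between $2.707$ and $\sqrt{10}\approx 3.162$, the upper bound being that of Chew (SoCG 1986). Our algorithm uses only the destination, the current vertex and its neighbours. The lower bound holds even for algorithms that see any constant number of hops ahead and remember all they have seen.

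More generally, when the empty region is a rectangle of aspect ratio $A\ge 1$, we show that the optimal routing ratio is exactly $2A+1$. Finally, we raise the lower bound on the competitive ratio for squares from $1.12$ to $1.68$.
\end{abstract}

\section{Introduction}

A network may contain a short path between two vertices without a message being able to find it. The vertex holding the message typically knows where the destination is and where its own neighbours are, but nothing about the rest of the graph. An algorithm that forwards messages with this information is called \emph{local}. For graphs drawn in the plane with straight edges, its quality is measured by its \emph{routing ratio}: the worst-case ratio between the distance travelled and the Euclidean distance from source to destination. The same ratio for shortest paths is the \emph{spanning ratio} of the graph.

The study of both quantities on plane graphs goes back to Chew~\cite{Chew86}. In 1986 he showed how to route locally, with ratio $\sqrt{10}$, on the Delaunay triangulation defined by empty squares. He later proved that empty equilateral triangles give spanning ratio~$2$~\cite{Chew89}. For these triangulations, Bose, Fagerberg, van Renssen and Verdonschot~\cite{BFRV15} showed that the optimal routing ratio is $5/\sqrt3$, and Bose, De Carufel and Stuart~\cite{BDS25} extended this to a tight bound for every triangle. For empty circles, Bose and Morin~\cite{BM04} gave an algorithm with constant routing ratio, and later work placed the optimal ratio between $1.70$~\cite{BBDPR17} and $3.56$~\cite{BBDDHS18}. Upper bounds are also known for regular polygons with five to eight sides~\cite{BDS24}.

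For Chew's original graph, the spanning ratio is understood. Bonichon, Gavoille, Hanusse and Perkovi\'c~\cite{BGHP15} proved that it equals $\sqrt{4+2\sqrt2}\approx 2.613$, and exact values followed for rectangles~\cite{RSSW25} and parallelograms~\cite{BDN24}. The routing ratio has remained open. Bonichon, Bose, De Carufel, Perkovi\'c and van Renssen~\cite{BBDPR17} proved a lower bound of $2.707$, while $\sqrt{10}$ is still the best upper bound (see~\cite{BDS25} for a recent account). Is Chew's algorithm optimal, and if not, what is the right constant? We show that it is not, and that the constant is $3$.

Our main result covers all rectangles. If the empty region has aspect ratio $A\geq1$, there is a memoryless local algorithm with routing ratio $2A+1$, and no deterministic local algorithm does better. As far as we know, this is the first tight routing ratio for Delaunay triangulations defined by a shape other than a triangle. Our bound depends on the direction from source to destination, and it is tight for each direction within $\arctan(1/5)$ of the short side of the rectangle.

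The key idea comes from Bose \etal~\cite{BFRV15}. An edge that brings the message no closer to its destination still shows that some region is empty. Later vertices can verify this locally, so a potential function that gives credit for empty regions can pay for the edge. We apply this to two kinds of empty squares, \emph{bridges} and \emph{pockets}. Routing along a bridge is in essence Chew's argument for a segment parallel to a side of the square. The gain comes from pockets, together with the fact, used in the spanning proofs~\cite{BGHP15,RSSW25}, that crossing a square diagonally is cheaper than walking around it. Our lower bound hides the destination behind many closely spaced vertices, as in~\cite{BBDPR17,BDS25,BFRV15}. Here the vertices are placed in response to the whole route, which confronts the algorithm with a problem similar to searching on a line~\cite{BCR93}. The proofs do not depend on any of these results.

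\section{Preliminaries}\label{sec:prelims}

Let $R$ be an axis-parallel rectangle of width $1$ and height $A\ge1$, and let $P$ be a finite set of points in the plane, called vertices. A region is \emph{empty} if its interior contains no vertex. The \emph{rectangle Delaunay triangulation} of $P$ has an edge $pq$ whenever $p$ and $q$ lie on the boundary of an empty scaled translate of $R$. For $A=1$ this is the $L_\infty$-Delaunay triangulation, and rotating the plane by $\pi/4$ gives the $L_1$-Delaunay triangulation. We make the usual general position assumption: no two vertices lie on a horizontal or vertical line, and no four lie on the boundary of a scaled translate of $R$.

From now on we divide all vertical coordinates by $A$, so that the scaled translates of $R$ become axis-parallel squares. All squares are closed and axis-parallel, and a single point counts as a square of side $0$. The notation $|pq|$ always refers to the Euclidean distance \emph{before} this scaling. Thus a horizontal unit has length $1$ and a vertical unit has length $A$.

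\begin{observation}\label{obs:local}
(i) If $pq$ is an edge, the bounding box of $p$ and $q$ is empty. (ii) A square with a vertex $p$ on its boundary is empty if and only if its interior contains no neighbour of $p$.
\end{observation}
\begin{proof}
A square containing $p$ and $q$ contains their bounding box, which gives (i). For (ii), suppose that the square is not empty, and shrink it towards $p$ until it first becomes empty. The last vertex to leave the interior is now on the boundary, as is $p$, so it is a neighbour of $p$.
\end{proof}

Place the destination $t$ at the origin. A \emph{frame} is one of the eight coordinate systems obtained by reflecting and swapping the axes. A frame is \emph{short} if its $x$-axis is parallel to the side of $R$ of length $1$, and \emph{long} otherwise. Words such as left and top refer to the frame in use. Each frame has two \emph{weights}:
\[
(\alpha,\beta)=(1,A)\ \text{ in a short frame},\qquad (\alpha,\beta)=\Bigl(A,\frac{2A+1}{3}\Bigr)\ \text{ in a long frame}.
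\]
A reader interested only in squares may take $A=\alpha=\beta=1$ throughout.

\begin{observation}\label{obs:weights}
The following hold in every frame.
\begin{enumerate}
\item[(i)] $1\le\beta\le A$ and $\alpha+3\beta=3A+1$.
\item[(ii)] If $p=(x,y)$ and $q=(x',y')$, then $|pq|\le\alpha|x-x'|+\beta|y-y'|$.
\item[(iii)] If $p$ and $q$ lie in a square of side $\sigma$, then $|pq|\le(\alpha+\beta-\frac12)\,\sigma$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (i) is immediate. Each weight is at least the length of a unit along its axis, which gives (ii). For (iii), note that $\sqrt{1+A^2}\le A+\frac12\le\alpha+\beta-\frac12$.
\end{proof}

\section{Routing in the rectangle Delaunay triangulation}\label{sec:routing}

We use the model of Bose \etal~\cite{BFRV15}. The \emph{$k$-neighbourhood} of a vertex is the subgraph induced by the vertices at most $k$ edges away, together with their coordinates. A deterministic \emph{$k$-local} algorithm chooses the next edge as a function of the current vertex, its $k$-neighbourhood, the destination, and a memory carried by the message. It is \emph{$0$-memory} if the message carries nothing but the destination. Our algorithm is $1$-local and $0$-memory. Our lower bound allows any constant $k$ and unlimited memory.

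\begin{theorem}\label{thm:main}
There is a deterministic $1$-local $0$-memory routing algorithm on the rectangle Delaunay triangulation with the following guarantee. Let $s$ be the source, and take a frame in which $s=(x,y)$ with $0<y\le x$. Then the path followed from $s$ to $t$ has length at most
\[
\max\Bigl\{(\alpha+2\beta)\,x-\beta y,\ \ \bigl(\alpha+2\beta-\tfrac25\bigr)\,x+\beta y\Bigr\}.
\]
If the frame is short and $y\le x/(5A)$, this equals $(2A+1)x-Ay$, and no deterministic $k$-local algorithm has a better guarantee, whatever its memory.
\end{theorem}

For squares the bound reads $\max\{3x-y,\ \frac{13}{5}x+y\}$. Taking the worst direction gives our main result.

\begin{corollary}\label{cor:ratio}
For every $A\ge1$ and every constant $k\ge1$, the optimal routing ratio of deterministic $k$-local algorithms on rectangle Delaunay triangulations of aspect ratio $A$ is $2A+1$. In particular, it is $3$ on $L_1$- and $L_\infty$-Delaunay triangulations.
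\end{corollary}
\begin{proof}
The lower bound follows by letting $y/x$ tend to $0$ in a short frame. For the upper bound, we compare both terms of Theorem~\ref{thm:main} with $|st|$.

In a short frame, $|st|^2=x^2+(Ay)^2$, so the first term is at most $(2A+1)|st|$. By the Cauchy--Schwarz inequality, the second is at most $|st|$ times $\sqrt{(2A+3/5)^2+1}<2A+1$.

In a long frame, $|st|^2=(Ax)^2+y^2$, so the first term is at most $3Ax\le3|st|$. Moreover, $\alpha+2\beta-\frac25=\frac73A+\frac4{15}\le\frac{13}5A$. Hence the second term is at most $|st|$ times $\sqrt{(13/5)^2+(2A+1)^2/9}$. This is less than $2A+1$, because $(13/5)^2<8\le\frac89(2A+1)^2$.
\end{proof}

The spanning ratio of these graphs is $\bigl(2+2A^2+2A\sqrt{A^2+1}\bigr)^{1/2}$~\cite{RSSW25}. This is less than $2A+1$, so the two ratios differ for every rectangle.

We prove the two halves of Theorem~\ref{thm:main} separately. The lower bound comes first (Section~\ref{sec:lower}), since its instances explain the potential used for the algorithm (Section~\ref{sec:upper}).

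\subsection{Routing along a wall}\label{sec:lower}

For the lower bound it is convenient to work in a short frame and then reflect, translate and scale uniformly, so that $s=(0,0)$ and $t=(1,y)$. We call the second coordinate of a vertex its \emph{height}.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $k\ge1$, $0<y<1$ and $\varepsilon>0$. For every deterministic $k$-local routing algorithm there is an instance with $s=(0,0)$ and $t=(1,y)$ on which the message either never reaches $t$ or travels at least $2A+1-Ay-\varepsilon$.
\end{lemma}

\begin{proof}
We build an almost vertical wall through $s$ that the message can leave only at its two ends. The wall grows on whichever side the message is exploring. Once its vertical extent is almost $1$, one more vertex makes the nearer end a bad exit (see Figure~\ref{fig:wall}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,font=\small]
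\coordinate (v0) at (0,0);
\coordinate (v1) at (0.1,0.5);  \coordinate (v2) at (0.2,-0.15);
\coordinate (v3) at (0.3,1.0);  \coordinate (v4) at (0.4,-0.3);
\coordinate (v5) at (0.5,1.5);  \coordinate (v6) at (0.6,-0.65);
\coordinate (v7) at (0.7,2.0);  \coordinate (v8) at (0.8,-1.0);
\coordinate (z) at (4.0,1.8);   \coordinate (t) at (4.2,0.3);
\draw[gray] (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--(z);
\draw (v0)--(v2)--(v4)--(v6)--(v8)--(t);
\draw[very thick] (v0)--(v1)--(v3)--(v5)--(v7)--(z)--(t);
\foreach \p in {v0,v1,v2,v3,v4,v5,v6,v7,v8,z,t} \fill (\p) circle (1.5pt);
\node[left] at (v0) {$s$}; \node[above] at (v7) {$u$};
\node[below] at (v8) {$\ell$}; \node[right] at (z) {$z$}; \node[right] at (t) {$t$};
\draw[<->] (-0.7,0.02)--node[left]{$H$}(-0.7,2);
\draw[<->] (-0.7,-0.02)--node[left]{$L$}(-0.7,-1);
\end{tikzpicture}
\caption{The lower bound instance when the message ends up on the upper side. The width of the wall is greatly exaggerated.}
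\label{fig:wall}
\end{figure}

\medskip\noindent\textbf{The instances.} Let $N$ be a large integer, and put $\delta=1/(N+5)$, $\eta=\delta/(N+1)$ and $n=(2k+2)(N+1)$. The \emph{wall} consists of vertices $v_0=s,v_1,\dots,v_n$. The first coordinate of $v_i$ is $i\xi$, where $0<\xi<\eta/(n(k+1))$. The \emph{upper} vertices $v_1,v_3,\dots$ have increasing positive heights, and the \emph{lower} vertices $v_2,v_4,\dots$ have decreasing negative heights. We write $u=v_{n-1}$ and $\ell=v_n$, and denote their heights by $H$ and $-L$.

Split $v_1,\dots,v_n$ into consecutive blocks $B_1,\dots,B_{N+1}$ of $2k+2$ vertices. Block $B_1$ extends the wall by $\eta$ on both the upper and the lower side. Every later block extends it by $\eta+\delta$ on one side, its \emph{long side}, and by $\eta$ on the other. Each extension is made in $k+1$ equal steps. Whichever long sides are chosen,
\[
H\ge\delta,\qquad L\ge\delta,\qquad H+L=(N+2)\delta=1-3\delta .
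\]
Besides the wall and $t$, there is a single vertex $z$, with first coordinate $1-\delta/2$. When a vertex is placed, we displace it by an arbitrarily small amount to maintain general position. This does not affect the arguments below.

\medskip\noindent\textbf{The edges.} We claim that in every such instance, (a) $v_i$ and $v_j$ are adjacent if and only if $|i-j|\in\{1,2\}$, and (b) no $v_i$ with $i\le n-2$ is adjacent to $z$ or $t$.

For (a), let $i<j$. If $j>i+2$, then $v_{j-2}$ lies in the interior of the bounding box of $v_i$ and $v_j$, so there is no edge. If $j=i+1$, take the square whose left side passes through $v_i$ and whose horizontal sides pass through $v_i$ and $v_{i+1}$. Earlier wall vertices lie to its left, later ones lie above or below it, and $z$ and $t$ lie to its right. So it is empty. If $j=i+2$ and $v_j$ is upper, take a large square whose right side passes through $v_j$ and whose bottom side passes through $v_i$. It is empty, since no vertex to the left of $v_j$ is higher than $v_i$. The case where $v_j$ is lower is symmetric.

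For (b), a square with $v_i$ and one of $z$, $t$ on its boundary has side more than $1-2\delta$. Both $v_{i+1}$ and $v_{i+2}$ lie strictly between its vertical sides. One of them is higher than $v_i$, the other is lower, and their heights differ by at most $1-3\delta$. Hence one of them lies in the interior of the square.

\medskip\noindent\textbf{The adversary.} By (a) and (b), the message must enter the blocks in order. Also, for $0\le j\le N$, the $k$-neighbourhood of any vertex in $\{s\}\cup B_1\cup\dots\cup B_j$ is determined by $B_1,\dots,B_{j+1}$. We may therefore postpone placing $B_{j+1}$ until the message first reaches a vertex $f_j$ of $B_j$. At that moment we choose the side of $f_j$ as the long side of $B_{j+1}$. When $j=N$ we also place $z$, at height $H-\delta/2$ if $f_N$ is upper and at height $-L+\delta/2$ otherwise. As the algorithm is deterministic, it makes the same moves on the finished instance. If some $f_j$ is never reached, we finish the instance arbitrarily and the message never arrives.

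Let $f_j$ be the last upper vertex among $f_1,\dots,f_N$. From $B_j$ on, only $B_j$ and $B_{j+1}$ can be long on the upper side. So these and all later blocks raise the wall by at most $2\delta+(N+1)\eta=3\delta$, and $f_j$ has height at least $H-3\delta$. If no $f_j$ is upper, then $H=\delta$ and $s$ has height at least $H-3\delta$. The same holds on the lower side. Thus, by the time it reaches $f_N$, the message has come within $3\delta$ of both heights $H$ and $-L$, and $f_N$ is within $3\delta$ of the one on its own side.

\medskip\noindent\textbf{The length.} We omit additive errors of $O(\delta)$, whose constants depend only on $A$. Suppose first that $f_N$ is upper. The message has gone down to height $-L$ and then up to height $H$, so it has travelled at least $A(1+L)$ on reaching $f_N$.

If $z$ is lower than $t$, then $L\ge1-y$. The message still has to travel at least $1$, for a total of $2A+1-Ay$. Otherwise $z$ lies in the interior of the bounding box of $u$ and $t$, so the message enters $t$ from $z$ or from $\ell$. In the first case it travels at least $1$ to reach $z$ and then $A(H-y)$, for a total of $A(1+L+H-y)+1=2A+1-Ay$. In the second case it travels at least $A$ to reach $\ell$ and then $1$, for a total of at least $2A+1$.

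Now suppose that $f_N$ is lower, so that the message has travelled at least $A(1+H)$. Since $z$ lies in the interior of the bounding box of $\ell$ and $t$, the message enters $t$ from $z$ or from $u$. These options cost at least another $1+AL$ and $A+1$, respectively, and both totals are at least $2A+1$. Taking $N$ large enough makes the omitted errors smaller than $\varepsilon$.
\end{proof}

\subsection{Routing with bridges and pockets}\label{sec:upper}

We return to frames centred at $t$. Let $p\neq t$ be the current vertex, with coordinates $(x,y)$ in some frame. By general position, $x\ne0$ and $y\neq0$. The algorithm uses two kinds of empty squares, illustrated in Figure~\ref{fig:squares}.

\begin{itemize}
\item If $x>0$ and $y>0$, a \emph{bridge} of $p$ is an empty square $[g,g+y]\times[0,y]$, with $g\ge0$, that has $p$ on its top side.
\item If $|y|\le x$, a \emph{pocket} of $p$ is an empty square $[x-(h-y),x]\times[y,h]$ with $h\ge\max\{y,0\}$. Thus $p$ is its lower right corner, and its top is not below the $x$-axis. We allow $y<0$.
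\end{itemize}
Each of these squares has a \emph{potential} $\phi$, computed with the weights of its frame:
\begin{center}
\begin{tabular}{ll}
Bridge: & $\phi=\alpha x+\beta y+2\beta g$,\\[3pt]
Pocket: & $\phi=\max\{\phi_1,\phi_2\}$, where $\phi_1=(\alpha+2\beta)x+\beta y-2\beta h$ and $\phi_2=(\alpha+2\beta-\frac25)x+\beta y$.
\end{tabular}
\end{center}
All these potentials are positive. We regard the point $t$ as a bridge of $t$, with $x=y=g=\phi=0$. Every other vertex has a pocket: in a frame with $0<y\le x$, the point $p$ itself is one, with $h=y$. We call it the \emph{trivial} pocket.

The term $\phi_1$ mirrors the lower bound. It pays for walking down a wall until the empty square with upper right corner $(x,h)$ has side $x$, crossing that square, and walking up to $t$. The term $\phi_2$ limits the credit given for a tall pocket, so that crossing it never leaves the message too far from the $x$-axis.

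\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,font=\small]
\begin{scope}
\fill[blue!15] (2.6,0) rectangle (3.6,1);
\draw (2.6,0) rectangle (3.6,1);
\draw[dashed] (1.6,0) rectangle (3.2,1.6);
\draw[gray] (-0.2,0)--(4.1,0);
\draw[very thick] (3.2,1)--(2.2,1.6);
\fill (0,0) circle (1.5pt) node[below]{$t$};
\fill (3.2,1) circle (1.5pt) node[above right]{$p$};
\fill (2.2,1.6) circle (1.5pt) node[above]{$q$};
\node[below] at (2.6,0) {$g$}; \node at (2.0,0.6) {$Q$};
\node at (2,-1.5) {(a)};
\end{scope}
\begin{scope}[xshift=5.6cm]
\fill[blue!15] (3.5,0.3) rectangle (4,0.8);
\draw (3.5,0.3) rectangle (4,0.8);
\draw[dashed] (2.4,-0.8) rectangle (4,0.8);
\draw[gray] (-0.2,0)--(4.5,0);
\draw[very thick] (4,0.3)--(3.6,-0.8);
\fill (0,0) circle (1.5pt) node[below]{$t$};
\fill (4,0.3) circle (1.5pt) node[right]{$p$};
\fill (3.6,-0.8) circle (1.5pt) node[below]{$q$};
\node[above] at (4,0.8) {$(x,h)$}; \node at (2.8,0.4) {$Q$};
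\node at (2,-1.5) {(b)};
\end{scope}
\end{tikzpicture}
\caption{A routing step from (a) a bridge and (b) a pocket. The shaded square is moved until it becomes the dashed square $Q$, which touches the next vertex $q$.}
\label{fig:squares}
\end{figure}

Put $\lambda=1/(5\beta)\le1/5$, so that $\phi_1-\phi_2=2\beta(\lambda x-h)$. A pocket is \emph{trimmed} if $h\le\lambda x$ or $h=y$. If a pocket is not trimmed, lowering $h$ to $\max\{y,\lambda x\}$ gives a trimmed pocket with the same potential. Every trimmed pocket satisfies
\begin{equation}\label{eq:trim}
0\le h\le x\qquad\text{and}\qquad h-y\le x .
\end{equation}
The first part is clear, and it implies the second if $y>0$. If $h=0$, the second follows from $|y|\le x$. If $y<0<h$, it holds because $t$ is not in the interior of the pocket.

\paragraph{Routing algorithm.} Among all bridges and trimmed pockets of $p$, in all frames, select one of minimum potential. It suffices to compare the leftmost bridge and the tallest trimmed pocket of each frame. Then move the selected square as follows.

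\begin{itemize}
\item If it is a bridge, slide it to the left until $p$ is its upper right corner, and then enlarge it with its lower right corner $(x,0)$ fixed. Stop as soon as a vertex $q\neq p$ lies on its left or top side.
\item If it is a pocket, enlarge it with its upper right corner $(x,h)$ fixed. Stop as soon as a vertex $q\ne p$ lies on its left or bottom side.
\end{itemize}
The message is forwarded to $q$. All ties are broken by a fixed rule.

Let $Q$ be the final square. In both cases the motion stops at the latest when the left side reaches the $y$-axis, since that side then contains $t$; for a pocket this follows from~\eqref{eq:trim}. Throughout the motion the square is empty and has $p$ on its boundary. Hence $pq$ is an edge. By Observation~\ref{obs:local}(ii), the selection and the motion can both be computed from $p$, $t$ and the neighbours of $p$.

\paragraph{Upper bound.} Let $\phi$ be the potential of the selected square. We show that $q$ has a bridge or a pocket whose potential $\phi'$ satisfies
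\begin{equation}\label{eq:claim}
|pq|+\phi'\le\phi .
\end{equation}
We always find this square inside $Q$, so it is automatically empty. If it is a pocket, we write $\phi_1'$ and $\phi_2'$ for the two terms of its potential. In the frame of the selected square, let $q=(x',y')$, and let $\sigma$ be the side of $Q$. Note that $0\le x'\le x$.

\paragraph{Case 1: the selected square is a bridge.} Write $Q=[g',g'+\sigma]\times[0,\sigma]$. Sliding decreases the left coordinate, and enlarging decreases it by as much as the side increases. Hence $g-g'\ge\sigma-y\ge0$. Since $q$ lies on the left or top side of $Q$, the square $[g',g'+y']\times[0,y']$ is a bridge of $q$. By Observation~\ref{obs:weights}(ii),
\begin{align*}
|pq|+\phi'-\phi&\le\alpha(x-x')+\beta|y'-y|+\alpha(x'-x)+\beta(y'-y)-2\beta(g-g')\\
&=2\beta\max\{y'-y,0\}-2\beta(g-g').
\end{align*}
As $y'\le\sigma$, this is at most $0$, which proves~\eqref{eq:claim}.

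\medskip
In the remaining cases the selected square is a pocket, and
\[
Q=[x-\sigma,x]\times[h-\sigma,h]\qquad\text{with}\qquad h-y\le\sigma\le x .
\]

\paragraph{Case 2: $q$ lies on the bottom side of $Q$, but not on its left side.} Let $w=x-x'<\sigma$. We have $y'=h-\sigma\le y$, so $|pq|\le\alpha w+\beta(y-y')$.

\smallskip\noindent\emph{(a) $w\le h$.} Here $y'\le x-\sigma\le x'$ and $-y'=\sigma-h\le x-w=x'$. Therefore $[x-\sigma,x']\times[y',h-w]$ is a pocket of $q$. We have
\[
\phi_1-\phi_1'=\alpha w+\beta(y-y')\qquad\text{and}\qquad\phi_2-\phi_2'=\bigl(\alpha+2\beta-\tfrac25\bigr)w+\beta(y-y').
\]
Both differences are at least $|pq|$, so~\eqref{eq:claim} holds.

\smallskip\noindent\emph{(b) $w>h$.} Now $y'<0$, and $q$ lies on the bottom side of the square $[x-\sigma,x-h]\times[y',0]$. After a reflection in the $x$-axis, which keeps the weights, this square is a bridge of $q$. Thus
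\begin{align*}
|pq|+\phi'&\le\alpha w+\beta(y-y')+\alpha x'-\beta y'+2\beta(x-\sigma)\\
&=(\alpha+2\beta)x+\beta y-2\beta(y'+\sigma)=\phi_1 .
\end{align*}

\paragraph{Case 3: $q$ lies on the left side of $Q$.} Here $x'=x-\sigma$. We first derive two estimates. If $y'\le y$, then $|y'-y|-y'=y-2y'$ and $y'\ge h-\sigma$. If $y'\geq y$, then $|y'-y|-y'=y-2y$ and $y\ge h-\sigma$. Either way, $|y'-y|-y'\le y-2h+2\sigma$. Combined with $|pq|\le\alpha\sigma+\beta|y'-y|$, this gives
\begin{equation}\label{eq:one}
|pq|+(\alpha+2\beta)x'-\beta y'\le\phi_1 .
\end{equation}
Next, Observation~\ref{obs:weights}(iii) and $y'\le y+\sigma$ give $|pq|+\beta y'\le\beta y+(\alpha+2\beta-\frac12)\sigma$. Hence
\begin{equation}\label{eq:two}
|pq|+(\alpha+2\beta)x'+\beta y'\le(\alpha+2\beta)x+\beta y-\tfrac12\sigma .
\end{equation}
There are four situations.

\smallskip\noindent\emph{(a) $y'\le0$.} This includes $q=t$. Since $-y'\le\sigma$ and $h\ge0$, the square $[x',x'-y']\times[y',0]$ lies in $Q$. After a reflection in the $x$-axis it is a bridge of $q$, with $\phi'=(\alpha+2\beta)x'-\beta y'$. So~\eqref{eq:claim} follows from~\eqref{eq:one}.

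\smallskip\noindent\emph{(b) $0<y'\le x'$.} Take the trivial pocket of $q$. Then $\phi_1'=(\alpha+2\beta)x'-\beta y'$, so $|pq|+\phi_1'\le\phi_1$ by~\eqref{eq:one}. Subtracting $\frac25x'$ from both sides of~\eqref{eq:two} yields $|pq|+\phi_2'\le\phi_2+\frac25\sigma-\frac12\sigma\le\phi_2$.

\smallskip\noindent\emph{(c) $y'>x'$ and $h\le\lambda x$.} From $x'<y'\le h\le x/5$ we get $\sigma>4x/5>h$. Therefore $[x',x'+y']\times[0,y']$ lies in $Q$. It is a bridge of $q$, with $\phi'=(\alpha+2\beta)x'+\beta y'$. Since $\frac12\sigma>\frac25x$, inequality~\eqref{eq:two} gives $|pq|+\phi'\le\phi_2$.

\smallskip\noindent\emph{(d) $y'>x'$ and $h>\lambda x$.} The selected pocket is trimmed, so $h=y$, and $p$ is the upper right corner of $Q$. Let $b=y-y'$, so that $0\le b\le\sigma$. The square $[x',x-b]\times[y-\sigma,y']$ has side $\sigma-b$ and lies in $Q$. Swap the axes, and let $\alpha'$ and $\beta'$ be the weights of the new frame. In that frame $q=(y',x')$ with $0<x'<y'$, and this square is a pocket of $q$ whose top is at $x-b$. Using $|pq|\le\alpha'b+\beta'\sigma$, we obtain
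\begin{align*}
|pq|+\phi_1'&\le\alpha'b+\beta'\sigma+(\alpha'+2\beta')y'+\beta'x'-2\beta'(x-b)=(\alpha'+2\beta')y-\beta'x,\\
|pq|+\phi_2'&\le\alpha'b+\beta'\sigma+\bigl(\alpha'+2\beta'-\tfrac25\bigr)y'+\beta'x'\le\bigl(\alpha'+2\beta'-\tfrac25\bigr)y+\beta'x .
\end{align*}
The second bound is the larger one, as $y\le x$ and $\beta'\ge1$. Put $K=3A+\frac35$. By Observation~\ref{obs:weights}(i), the second bound equals $Ky+\beta'(x-y)$, whereas $\phi_2=Ky+(K-\beta)(x-y)$. Since $\beta+\beta'\le2A<K$, we conclude that $|pq|+\phi'\le\phi_2$.

\medskip
This establishes~\eqref{eq:claim} for every routing step.

\begin{lemma}[Upper bound]\label{lem:upper}
The algorithm above is deterministic, $1$-local and $0$-memory. If $s=(x,y)$ in a frame with $0<y\le x$, it delivers the message from $s$ to $t$ along a path of length at most $\max\{(\alpha+2\beta)x-\beta y,\ (\alpha+2\beta-\frac25)x+\beta y\}$.
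\end{lemma}
\begin{proof}
We have seen that each step depends only on $p$, $t$ and the neighbours of $p$. Let $\Phi(p)$ be the minimum potential of a bridge or pocket of $p$. Trimming preserves the potential, so $\Phi(p)$ is the potential of the square selected at $p$. By~\eqref{eq:claim}, each edge $pq$ that is followed satisfies $|pq|\le\Phi(p)-\Phi(q)$. Hence no vertex is visited twice. As a step is available at every vertex other than $t$, the message reaches $t$. Summing over all steps bounds the length of the path by $\Phi(s)-\Phi(t)=\Phi(s)$. This is at most the potential of the trivial pocket of $s$, which is the stated expression.
\end{proof}

In a short frame, the first term of this bound is the larger one exactly when $y\le x/(5A)$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} therefore prove Theorem~\ref{thm:main}.

\section{Remarks on the competitive ratio}\label{sec:remarks}

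One can also compare the route with the shortest path in the graph, rather than with the straight segment. The resulting worst-case ratio is called the \emph{competitive ratio}. For squares, Bonichon \etal~\cite{BBDPR17} proved that it is at least $1.12$ for every deterministic $k$-local algorithm. The instances of Section~\ref{sec:lower} give more.

\begin{corollary}
On $L_1$- and $L_\infty$-Delaunay triangulations, every deterministic $k$-local routing algorithm has competitive ratio at least $12/(3+\sqrt{17})>1.68$, and the algorithm of Section~\ref{sec:upper} has competitive ratio at most $3$.
\end{corollary}
\begin{proof}
The upper bound follows from Corollary~\ref{cor:ratio}. For the lower bound, use the proof of Lemma~\ref{lem:lower} with $A=1$ and $y=\delta/4$. The message travels at least $3-O(\delta)$. Suppose that $f_N$ is upper; the other case is symmetric. Then $uz$, $zt$ and $\ell t$ are edges, as the following empty squares show:
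\begin{itemize}
\item the square with lower right corner $z$ and left side through $u$;
\item a large square with left side through $z$ and bottom side through $t$;
\item the square with upper right corner $t$ and left side through $\ell$.
\end{itemize}
Up to $O(\delta)$, the path through the upper vertices and $z$ has length $2H+1=3-2L$, and the path through the lower vertices has length $L+\sqrt{1+L^2}$. The first expression decreases in $L$ and the second increases. They meet at $L=(9-\sqrt{17})/8$, so the shortest path has length at most $(3+\sqrt{17})/4+O(\delta)$. Letting $\delta$ tend to $0$ completes the proof.
\end{proof}

\section{Conclusions}

We showed that the optimal deterministic routing ratio is $3$ on Delaunay triangulations defined by empty squares, and $2A+1$ for rectangles of aspect ratio $A$. It is attained by a $1$-local algorithm without memory, and neither memory nor a larger constant neighbourhood improves it.

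Several questions remain. We proved Theorem~\ref{thm:main} tight only for directions close to the short side of the rectangle, and we do not expect the constant $2/5$ in its second term to be optimal. What is the exact bound in the other directions? An answer may also lead to the routing ratio for parallelograms, where the worst direction need not be parallel to a side. Our adversary relies on the algorithm being deterministic, so it is natural to ask how much randomization helps on these graphs. Finally, the optimal competitive ratio for squares is still only known to lie between $1.68$ and $3$.

\end{document}
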